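\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgm}{\mathrm{Dgm}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\coh}{\mathrm{cohcost}_U}
\newcommand{\G}{\mathcal{G}_{U,c}}

\begin{document}

\title[The coherent matching distance and lines of slope 1]{The coherent matching distance and lines of slope 1: a proof from stability alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerri, Ethier and Frosini proved that the coherent matching distance in 2D persistent homology is attained either at a line of slope $1$ or on the boundary of the parameter region. In this paper we derive their theorem directly from the stability of ordinary persistence diagrams, with no use of differential topology or of the extended Pareto grid. As a by-product, the theorem holds for continuous filtering functions on finitely triangulable spaces, and for any number of parameters.
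\end{abstract}

\maketitle

\section*{Introduction}

A continuous function $f:M\to\R^2$ determines a persistence diagram for each line of positive slope in the plane. These lines are indexed by the pairs $(a,b)\in\,]0,1[\,\times\R$, and slope $1$ corresponds to $a=\frac12$. On a region $U$ of pairs where the points of the diagrams of two functions $f,g$ do not collide, a matching between the diagrams can be carried continuously along any path. The \emph{coherent matching distance} $CD_U(f,g)$ is obtained by charging each matching with the supremum of the costs it reaches in this way, and then choosing the cheapest matching \cite{CEF16,CEF19}.

Which lines determine this number? The main theorem of Cerri, Ethier and Frosini \cite[Theorem~5.4]{CEF19} answers that $CD_U(f,g)$ is attained at a pair that has $a=\frac12$ or lies on $\partial U$. Their proof rotates a line towards slope $1$ about a suitable point and checks that the cost does not drop. To control the diagrams during the rotation, they assume that $f$ and $g$ are smooth and \emph{normal}, build the extended Pareto grid from the Jacobi set, and locate the points of the diagrams on that grid by the Position Theorem. The conclusion then follows from a quantitative continuity estimate for the transport and a compactness argument on the set of maximizers.

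We keep the rotation of \cite{CEF19} and its choice of centre, but we never locate the points of a diagram. Up to an additive constant, the filtering function of a line through $(x_1,x_2)$ is
\[
\max\{\lambda_1(f_1-x_1),\ \lambda_2(f_2-x_2)\},
\]
and the weights $\lambda_1,\lambda_2$ do not decrease while the line turns towards slope $1$. Hence the values of this function can only move away from $0$, and the value $0$ stays fixed. Two applications of the Stability Theorem show that the coordinates in its diagram behave in the same way. This replaces the whole differential part of the original proof. It also allows a single rotation to go all the way to $a=\frac12$ or to $\partial U$, so that it only remains to maximize a continuous function on a compact space.

The paper is organized as follows. Section~\ref{MS} recalls the facts on one-parameter persistence that we use. Section~\ref{CMD} constructs the transport and defines $CD_U$. Section~\ref{ROT} describes the effect of a rotation. Section~\ref{MP} proves the maximum principle and the main result (Theorem~\ref{main}). No result of \cite{CEF19} is assumed.

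\subsection*{Related literature}
The coherent matching distance was introduced in \cite{CEF16} and developed in \cite{CEF19}, where it is also remarked that the transport could be described on the universal covering of $U$. The idea of following diagram points along a path of functions goes back to the vineyards of \cite{CEM06}. The extended Pareto grid was later applied to the classical matching distance in \cite{EFQT23,FMQT}, again for smooth functions and by way of the Position Theorem; see \cite{BBHLMS} for a discrete counterpart. We are not aware of a previous proof of the theorem on $CD_U$ that avoids the grid. Our Lemma~\ref{stretch} is an elementary instance of the non-uniform stability bounds studied by Harker, Kram\'ar, Levanger and Mischaikow \cite{HKLM19}. We prove it by rescaling the filtration before applying stability, a device familiar from the use of logarithmic scales (see, e.g., \cite{Sh13}).

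\section{Mathematical setting}\label{MS}

Let $M$ be a finitely triangulable space. We use \v{C}ech homology over a field, in a fixed degree. Put $\Delta^*:=\{P=(P_1,P_2):-\infty<P_1<P_2\le\infty\}$, and call $P$ \emph{proper} if $P_2<\infty$ and \emph{improper} otherwise. Adding one point $\Delta$ for the diagonal, we get the space $\mathcal X:=\Delta^*\cup\{\Delta\}$. It carries the extended metric $d$ given, for $P,Q\in\Delta^*$, by
\begin{equation}\label{d}
d(P,\Delta)=\tfrac{P_2-P_1}{2},\qquad
d(P,Q)=\min\bigl\{\|P-Q\|_\infty,\ \max\{d(P,\Delta),d(Q,\Delta)\}\bigr\},
\end{equation}
with $\infty-\infty=0$. The distance between two points of $\mathcal X$ is infinite if and only if exactly one of them is improper. In particular, the improper points form an open and closed subset of $\mathcal X$.

The persistence diagram $\dgm(\p)$ of a continuous function $\p:M\to\R$ is a multiset in $\mathcal X$ in which $\Delta$ has infinite multiplicity. A \emph{matching} is a bijection $\sigma$ between two diagrams, and $\cost(\sigma):=\sup_P d(P,\sigma(P))$. We need the following result of \cite{CEH07}, in the version for continuous functions proved in \cite{CDFFL13}.

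\begin{theorem}[Stability Theorem]
If $\p,\psi:M\to\R$ are continuous, there is a matching between $\dgm(\p)$ and $\dgm(\psi)$ of cost at most $\|\p-\psi\|_\infty$.
\end{theorem}

For $u<v$, the number of points $P$ of $\dgm(\p)$ with $P_1\le u$ and $P_2>v$ is the rank of the map induced in homology by $\{\p\le u\}\subseteq\{\p\le v\}$, and these ranks determine the diagram \cite{CDFFL13}. Two standard facts follow. First, all finite coordinates in $\dgm(\p)$ lie in $[\min\p,\max\p]$. Second, for every increasing homeomorphism $\theta:\R\to\R$,
\begin{equation}\label{reparam}
\dgm(\theta\circ\p)=\theta(\dgm(\p)),
\end{equation}
where $\theta$ acts on each coordinate and fixes $\infty$ and $\Delta$. Indeed, $\theta$ only relabels the sublevel sets.

\section{Transport and the coherent matching distance}\label{CMD}

For $z=(a,b)\in\,]0,1[\,\times\R$, let $r_z$ be the line $t\mapsto(at+b,(1-a)t-b)$. Given a continuous $f=(f_1,f_2):M\to\R^2$, set
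\[
f_z^*:=\min\{a,1-a\}\cdot\max\left\{\frac{f_1-b}{a},\frac{f_2+b}{1-a}\right\},
\qquad D_f(z):=\dgm(f_z^*).
\]
Since $M$ is compact, $z\mapsto f_z^*$ is continuous in the sup-norm.

From now on we fix a number $c>0$ and a connected open set $U\subseteq\R^2$ whose closure $\overline U$ is a compact subset of $]0,1[\,\times\R$.

\begin{definition}
A diagram is \emph{separated} if its points other than $\Delta$ have multiplicity $1$ and any two of its distinct points, $\Delta$ included, are at distance at least $2c$. We denote by $\G$ the set of continuous $f:M\to\R^2$ such that $D_f(z)$ is separated for every $z\in U$.
\end{definition}

The class $\mathcal F_{U,c}$ of \cite{CEF19} is contained in $\G$: it requires in addition that $M$ be a closed smooth manifold, that $f$ be normal, and that the distances exceed $2c$ strictly.

A separated diagram has finitely many distinct points, because their finite coordinates are bounded. We regard it as a finite subset of $\mathcal X$, and we identify a matching between two separated diagrams with the set of pairs that it matches. There are finitely many such matchings.

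\begin{lemma}\label{cover}
Let $f\in\G$. Then $D_f(z)$ is separated for every $z\in\overline U$, and
\[
E_f:=\{(z,P)\in\overline U\times\mathcal X:P\in D_f(z)\}
\]
is a finite covering space of $\overline U$.
\end{lemma}

\begin{proof}
Let $z\in\overline U$. If $D_f(z)$ is not separated, it has two members $P\neq\Delta$ and $Q$, possibly copies of the same point, with $d(P,Q)<2c$. For $z'\in U$ close to $z$, stability gives a matching with $D_f(z')$ of cost less than both $d(P,\Delta)$ and $c-\frac12d(P,Q)$. The images of $P$ and $Q$ show that $D_f(z')$ is not separated, a contradiction.

Now let $V:=\{z'\in\overline U:\|f^*_{z'}-f^*_z\|_\infty<c\}$. The open balls of radius $c$ about the points $P\in D_f(z)$ are disjoint. For $z'\in V$, stability shows that they cover $D_f(z')$ and that each of them contains a point $s_P(z')$ of $D_f(z')$. This point is unique, since $D_f(z')$ is separated. Moreover, $D_f(z'')$ has a point within $\|f^*_{z''}-f^*_{z'}\|_\infty$ of $s_P(z')$. For $z''$ close to $z'$ that point lies in the same ball, and so it is $s_P(z'')$. Thus each $s_P$ is continuous, and the graphs of the maps $s_P$ are the sheets of $E_f$ over $V$.
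\end{proof}

By unique path lifting, for each path $\pi:[0,1]\to\overline U$ and each $P\in D_f(\pi(0))$ there is exactly one continuous path $P(s)\in D_f(\pi(s))$ with $P(0)=P$. We call it the \emph{lift} of $\pi$ at $P$. The bijection $T^f_\pi:P\mapsto P(1)$ is the \emph{transport} of \cite{CEF19}. The lift at $\Delta$ is constant, so any other lift avoids $\Delta$ and is either always proper or always improper. For $f,g\in\G$, a matching $\sigma$ between $D_f(\pi(0))$ and $D_g(\pi(0))$ is transported to the matching
\[
T_\pi(\sigma):=\{(T^f_\pi(A),T^g_\pi(B)):(A,B)\in\sigma\}.
\]

\begin{definition}[\cite{CEF19}]
Let $f,g\in\G$ and $\bar z\in U$. We set
\[
\coh(\sigma):=\sup_\pi\cost(T_\pi(\sigma)),\qquad CD_U(f,g):=\min_\sigma\coh(\sigma),
\]
where $\pi$ ranges over the paths in $U$ starting at $\bar z$, and $\sigma$ over the matchings between $D_f(\bar z)$ and $D_g(\bar z)$.
\end{definition}

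Since paths can be reversed and concatenated, transport within $U$ is a bijection on matchings that preserves $\coh$. Hence the choice of $\bar z$ does not affect $CD_U(f,g)$.

\section{The effect of a rotation on persistence diagrams}\label{ROT}

For $\rho\ge1$, we say that a real number $w'$ is a \emph{$\rho$-stretch} of $w$ if $w'=\kappa w$ for some $\kappa\in[1,\rho]$, that is, if
\begin{equation}\label{between}
\min\{w,\rho w\}\le w'\le\max\{w,\rho w\}.
\end{equation}
The next lemma is the key step. It says that slightly stretching the values of a function stretches the coordinates in its diagram.

\begin{lemma}\label{stretch}
Let $\p,\psi:M\to\R$ be continuous, with $\dgm(\psi)$ separated. Assume that $\psi(p)$ is a $\rho$-stretch of $\p(p)$ for every $p\in M$, where $(\rho-1)\|\p\|_\infty\le c$. If $P\in\dgm(\p)$ and $Q\in\dgm(\psi)$ are different from $\Delta$ and $d(P,Q)<c$, then each finite coordinate of $Q$ is a $\rho$-stretch of the corresponding coordinate of $P$.
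\end{lemma}

\begin{proof}
Put $\eps:=\frac12(\rho-1)\|\p\|_\infty\le\frac c2$ and consider the increasing homeomorphisms
\[
\theta_-(w):=\min\{w,\rho w\}+\eps,\qquad\theta_+(w):=\max\{w,\rho w\}-\eps.
\]
For $|w|\le\|\p\|_\infty$ the interval in \eqref{between} has length at most $2\eps$, and therefore
\begin{equation}\label{twoballs}
w'\text{ is a $\rho$-stretch of }w\iff|w'-\theta_\pm(w)|\le\eps\text{ for both signs}.
\end{equation}
Let $\theta$ be $\theta_-$ or $\theta_+$. By \eqref{twoballs} we have $\|\psi-\theta\circ\p\|_\infty\le\eps$ and, taking $w'=w$, also $\|P-\theta(P)\|_\infty\le\eps$. By \eqref{reparam} and stability, some $Q'\in\dgm(\psi)$ satisfies $d(\theta(P),Q')\le\eps$. Then $d(Q,Q')<c+2\eps\le2c$, so $Q'=Q$. Since $\eps<d(Q,\Delta)$, formula \eqref{d} gives $\|Q-\theta(P)\|_\infty\le\eps$. This holds for both choices of $\theta$, and \eqref{twoballs} concludes the proof.
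\end{proof}

Now fix $z=(a_0,b_0)\in U$ and $t\in\R$. Follow the straight segment from $z$ to $\left(\frac12,\,b_0-(\frac12-a_0)t\right)$, stopping at its first point on $\partial U$ if there is one. Let $\pi_{z,t}(s)=(a_s,b_s)$, $s\in[0,1]$, be the resulting path, affinely parameterized, and put $m_s:=\min\{a_s,1-a_s\}$. Then $\pi_{z,t}([0,1[)\subseteq U$, and the path ends on $\partial U$ or on the line $a=\frac12$. The point
\[
(x_1,x_2):=(a_st+b_s,\ (1-a_s)t-b_s)
\]
does not depend on $s$. Geometrically, $\pi_{z,t}$ turns $r_z$ about $(x_1,x_2)$ towards slope $1$.

\begin{proposition}\label{rotation}
Let $f\in\G$, let $P(s)\neq\Delta$ be a lift of $\pi_{z,t}$, and let $w(s)$ be one of its coordinates, assumed finite. Then for each $s\in[0,1]$ there is a $\kappa\ge1$ such that
\[
w(s)-m_st=\kappa\cdot(w(0)-m_0t).
\]
\end{proposition}

\begin{proof}
Put $\lambda_1(s):=m_s/a_s$ and $\lambda_2(s):=m_s/(1-a_s)$. Substituting the expressions for $x_1,x_2$, we get
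\begin{equation}\label{h}
h_s:=f^*_{(a_s,b_s)}-m_st=\max_i\lambda_i(s)\,(f_i-x_i).
\end{equation}
One weight is constantly $1$ and the other is $m_s/(1-m_s)$, so both are positive, continuous and non-decreasing. For $s\le s'$ let $\rho:=\max_i\lambda_i(s')/\lambda_i(s)$. At each point of $M$, the number $\lambda_i(s')(f_i-x_i)$ is a $\rho$-stretch of $\lambda_i(s)(f_i-x_i)$. Both bounds in \eqref{between} are increasing in $w$, and hence commute with the maximum over $i$. Thus $h_{s'}$ is pointwise a $\rho$-stretch of $h_s$.

By \eqref{reparam}, $\dgm(h_s)$ is a diagonal translate of $D_f(a_s,b_s)$. It is therefore separated, and it contains the point $\widetilde P(s):=P(s)-(m_st,m_st)$. By uniform continuity there is a $\delta>0$ such that $0\le s'-s\le\delta$ implies $(\rho-1)\|h_s\|_\infty\le c$ and $d(\widetilde P(s),\widetilde P(s'))<c$. By Lemma~\ref{stretch}, each step of length at most $\delta$ multiplies $w(s)-m_st$ by a factor that is at least $1$. Finitely many such steps lead from $0$ to any $s$.
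\end{proof}

\section{The maximum principle and the main theorem}\label{MP}

The following statement contains Theorems~5.1 and~5.2 of \cite{CEF19}. The centre of the rotation is chosen as in that paper.

\begin{theorem}[Maximum Principle]\label{maxp}
Let $f,g\in\G$ and $z\in U$, and let $\sigma$ be a matching between $D_f(z)$ and $D_g(z)$. There is a $t\in\R$ such that, when $\sigma$ is transported along $\pi_{z,t}$, its cost is at all times at least $\cost(\sigma)$.
\end{theorem}

\begin{proof}
Choose $(A,B)\in\sigma$ with $d(A,B)=\cost(\sigma)$. It suffices to find $t$ such that the lifts of $\pi_{z,t}$ at $A$ and $B$ satisfy $d(A(s),B(s))\ge d(A,B)$ for all $s$. If $d(A,B)$ is $0$ or $\infty$, any $t$ will do. Otherwise, by symmetry we may assume $d(A,\Delta)\ge d(B,\Delta)$, so that $A\neq\Delta$. If $A$ and $B$ are both proper, choose $j\in\{1,2\}$ with $|A_j-B_j|=\|A-B\|_\infty$. In the remaining cases let $j:=1$.

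Take $t:=A_j/m_0$. Proposition~\ref{rotation} gives first $A_j(s)=m_st$, and then
\[
|w(s)-A_j(s)|\ge|w(0)-A_j|
\]
for every finite coordinate $w(s)$ of $A(s)$ or $B(s)$. Applied to the other coordinate of $A$, this yields $d(A(s),\Delta)\ge d(A,\Delta)$, an inequality that is trivial when $A$ is improper. This settles the case $B=\Delta$. If $B\neq\Delta$, taking $w=B_j$ yields $\|A(s)-B(s)\|_\infty\ge\|A-B\|_\infty$ as well. By \eqref{d},
\begin{align*}
d(A(s),B(s))&\ge\min\{\|A(s)-B(s)\|_\infty,\ d(A(s),\Delta)\}\\
&\ge\min\{\|A-B\|_\infty,\ d(A,\Delta)\}=d(A,B).\qedhere
\end{align*}
\end{proof}

We can now prove the main result. For $f,g\in\mathcal F_{U,c}$ it is \cite[Theorem~5.4]{CEF19}.

\begin{theorem}\label{main}
Let $U$ be a connected open set whose closure is a compact subset of $]0,1[\,\times\R$ and whose boundary is a $C^1$-submanifold of $\R^2$. Let $f,g\in\G$ and $\bar z\in U$. Then there are a matching $\sigma$ between $D_f(\bar z)$ and $D_g(\bar z)$ and a path $\hat\pi:[0,1]\to\overline U$ from $\bar z$ to a point $(\hat a,\hat b)$ such that
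\begin{enumerate}
\item $\hat\pi([0,1[)\subseteq U$;
\item $\cost(T_{\hat\pi}(\sigma))=\coh(\sigma)=CD_U(f,g)$;
\item $(\hat a,\hat b)\in\partial U$ or $\hat a=\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\sigma$ with $\coh(\sigma)=CD_U(f,g)$. By Lemma~\ref{cover}, the fibre product
\[
E:=\{(z,A,B):z\in\overline U,\ A\in D_f(z),\ B\in D_g(z)\}
\]
is a finite covering of $\overline U$, hence compact. Let $R\subseteq E$ be the set of points reached from $\{\bar z\}\times\sigma$ by lifting paths in $U$. By definition, $\coh(\sigma)$ is the supremum over $R$ of the continuous function $(z,A,B)\mapsto d(A,B)\in[0,\infty]$. It is therefore the maximum of this function over $\overline R$, attained at some point $e=(z,A,B)$.

Call a path $\pi:[0,1]\to\overline U$ \emph{inner} if $\pi(0)=\bar z$ and $\pi([0,1[)\subseteq U$. Its lifts from $\{\bar z\}\times\sigma$ end in $\overline R$, so
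\begin{equation}\label{upper}
\cost(T_\pi(\sigma))\le\coh(\sigma)\quad\text{for every inner path }\pi.
\end{equation}

Take an evenly covered neighbourhood $V$ of $z$ in $\overline U$ such that each point of $V\cap U$ is joined to $z$ by a path in $V$ that lies in $U$, except possibly for its endpoint. If $z\in U$, use a small disc and its radii. If $z\in\partial U$, do the same in a chart centred at $z$ that straightens $\partial U$, and intersect the disc with $\overline U$. The sheet over $V$ through $e$ contains a point $e'\in R$. Follow a path in $U$ that has a lift from $\{\bar z\}\times\sigma$ to $e'$, and continue to $z$ inside $V$ as just described. This is an inner path $\pi$ with $(A,B)\in T_\pi(\sigma)$, so it gives equality in \eqref{upper}.

If $z\in\partial U$, let $\hat\pi:=\pi$. If $z\in U$, let $\hat\pi$ be $\pi$ followed by the segment $\pi_{z,t}$ that Theorem~\ref{maxp} provides for $T_\pi(\sigma)$. This path is inner, satisfies (3), and has $\cost(T_{\hat\pi}(\sigma))\ge\coh(\sigma)$. Equality follows from \eqref{upper}.
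\end{proof}

\begin{remark}\label{multi}
The same proof applies to functions with values in $\R^n$. In that case lines are indexed by the pairs $(a,b)\in\R^n\times\R^n$ with $a_i>0$, $\sum a_i=1$ and $\sum b_i=0$, and $f^*_{(a,b)}:=m\cdot\max_i(f_i-b_i)/a_i$ with $m:=\min_ia_i$. Define $\pi_{z,t}$ by means of the segment
\[
a_s=(1-s)a_0+s\left(\tfrac1n,\dots,\tfrac1n\right),\qquad b_s=b_0-(a_s-a_0)t.
\]
Then \eqref{h} holds with $x=ta_0+b_0$ and
\[
\lambda_i(s)=\frac{(1-s)m_0+s/n}{(1-s)a_{0,i}+s/n},
\]
which is non-decreasing because $m_0\le a_{0,i}$. No other step depends on $n$. Hence Theorem~\ref{main} holds in this parameter space, with $\hat a=(\frac1n,\dots,\frac1n)$ in place of $\hat a=\frac12$.
\end{remark}

\section{Conclusions}

We have seen that the special role of slope $1$ for the coherent matching distance follows from formula \eqref{h} and one-parameter stability. Smoothness and normality are not needed, and Remark~\ref{multi} gives, for this theorem, the extension to more parameters proposed in \cite{CEF19}. Our argument takes the region $U$ as given, as the theorem does. It does not say where the points of a diagram collide, and for that question the extended Pareto grid remains the appropriate tool.

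\end{document}
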